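\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\title{Moussong's criterion for Shephard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CAT}{\mathrm{CAT}}

\begin{document}

\begin{abstract}
A Shephard group is the quotient of an Artin group by prescribed powers of its standard generators. We ask which of these groups are word hyperbolic. We give three conditions on the defining diagram and show that every Shephard group violating one of them contains $\ZZ^2$. Conversely, the three conditions imply hyperbolicity, provided that one particular four-vertex diagram does not occur as a subdiagram. Apart from that case, this extends Moussong's characterization of hyperbolic Coxeter groups to generators of arbitrary order. The main tool is a determinant identity satisfied by every torsion element of a Shephard group.
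\end{abstract}

\maketitle

\section{Introduction}

In his thesis \cite{Mou}, Moussong showed that the word hyperbolicity of a Coxeter group can be read off from its diagram. There are two visible sources of $\ZZ^2$ subgroups, namely affine subdiagrams and pairs of commuting infinite subdiagrams, and the group is hyperbolic when neither is present. In this paper we look for the corresponding criterion when the generators are no longer required to be involutions.

Let $S$ be a finite set. For distinct $s,t\in S$ fix $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$, and for $s\in S$ fix $p_s\in\{2,3,\dots,\infty\}$, with $p_s=p_t$ whenever $m_{st}$ is odd. We record these numbers in a diagram $\Gamma$ with vertex set $S$, joining $s$ and $t$ when $m_{st}\ge3$. The \emph{Shephard group} of $\Gamma$ is
\[
G=\big\langle\, S \ \big|\ \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}},\quad s^{p_s}=1\,\big\rangle,
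\]
where an infinite label imposes no relation. We write $W$ for the Coxeter group with the same $m_{st}$. For $T\subseteq S$, the symbols $G_T$, $W_T$ and $A_T$ denote the abstract Shephard, Coxeter and Artin groups of the subdiagram spanned by $T$. We do not assume that $G_T\to G$ is injective.

The answer to our question is known in the following special cases.
\begin{enumerate}
\item If every $p_s$ is $2$, it is Moussong's theorem.
\item If every $p_s$ is $\infty$, then $G$ is an Artin group, and it is hyperbolic only when it is free.
\item If every $m_{st}$ is $2$ or $\infty$, then $G$ is a graph product of cyclic groups, and Meier's criterion \cite{Mei} applies.
\end{enumerate}
The closest earlier work on general diagrams is that of Goldman. In \cite{Gol1} she proved that a large class of Shephard groups is $\CAT(0)$. In \cite{Gol2} she treated the $2$-dimensional Shephard groups, for which she described the infinite $2$-generator subgroups and obtained relative hyperbolicity when $W$ is hyperbolic. We know of no earlier criterion for diagrams of arbitrary dimension.

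The next example, which follows from the theorems below, shows that the answer is determined neither by $W$ nor by the $2$-generator subgroups.

\begin{ex}
Let $\Gamma$ be a square with edge labels $3,4,3,4$ in cyclic order, so that $W$ is a cocompact reflection group of $\mathbb H^3$. Give the endpoints of one edge labeled $3$ the order $q$, and those of the other the order $r$. Then $G$ is hyperbolic if $q+r\le5$, and contains $\ZZ^2$ otherwise. For instance, $G$ contains $\ZZ^2$ when $(q,r)=(5,2)$, although any two of its standard generators generate a finite group.
\end{ex}

\subsection{Description of results}

Call $T\subseteq S$ \emph{spherical} if $W_T$ is finite, and \emph{affine} if $W_T$ is an irreducible Euclidean reflection group. Call two subsets \emph{orthogonal} if they are disjoint and no edge of $\Gamma$ joins them. Our conditions are the following.
\begin{enumerate}
\item[(H1)] If $T$ is connected and spherical and $|T|\ge2$, then $G_T$ is finite.
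\item[(H2)] No subset with three or more elements is affine.
\item[(H3)] If $T$ and $T'$ are orthogonal, then $G_T$ or $G_{T'}$ is finite.
\end{enumerate}
The finite Shephard groups are classified (see Table~\ref{tab:finite}), so these conditions can be checked by inspection. For a Coxeter group, (H1) is vacuous and the other two are Moussong's conditions. Our first result holds for every diagram.

\begin{theorem}\label{thm:A}
If $\Gamma$ fails one of \emph{(H1)}, \emph{(H2)}, \emph{(H3)}, then $G$ contains $\ZZ^2$.
\end{theorem}

For the converse, let $A_4(3)$ be the path on four vertices with all edge labels and all vertex labels equal to $3$.

\begin{theorem}\label{thm:B}
If $\Gamma$ satisfies \emph{(H1)}, \emph{(H2)}, \emph{(H3)} and has no subdiagram $A_4(3)$, then $G$ is word hyperbolic. If moreover every $p_s$ is finite, then $G$ acts properly and cocompactly on a $\CAT(-1)$ complex.
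\end{theorem}

Since a hyperbolic group does not contain $\ZZ^2$, we obtain:

\begin{cor*}
For a diagram with no subdiagram $A_4(3)$, the following are equivalent: $G$ is word hyperbolic; $G$ does not contain $\ZZ^2$; conditions \emph{(H1)}, \emph{(H2)}, \emph{(H3)} hold.
\end{cor*}

The main case of Theorem~\ref{thm:A} is the failure of (H1). The natural candidate for one generator of $\ZZ^2$ is then a central element $z$ of $A_T$, and one must show that $z$ has infinite order in $G$. This would follow from knowing both the center of $G_T$ and the injectivity of $G_T\to G$, but we use neither. Nor can it be read off from the reflection representation, where $z$ usually has finite order. Instead we lift that representation to an infinite cyclic cover of an indefinite unitary group. This yields a determinant identity for torsion elements (Proposition~\ref{prop:det}), which the relevant Coxeter elements violate.

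Theorem~\ref{thm:B} is obtained by combining Moussong's hyperbolic metric with the $\CAT(1)$ complexes of \cite{Gol1}.

\begin{remark}
We do not decide hyperbolicity for diagrams that satisfy (H1)--(H3) and contain $A_4(3)$. The one missing ingredient is that a certain finite $3$-dimensional complex is $\CAT(1)$, a question left open in \cite{Gol1}. By Proposition~\ref{prop:cat}, a positive answer would remove the exception.
\end{remark}

\subsection{Organization of paper}

Section~\ref{sec:form} sets up the reflection representation and relates it to finiteness. Section~\ref{sec:infinite} gives two ways of recognizing elements of infinite order. We prove Theorem~\ref{thm:A} in Section~\ref{sec:abelian} and Theorem~\ref{thm:B} in Section~\ref{sec:metric}.

\section{The Hermitian form}\label{sec:form}

Throughout this section every $p_s$ is finite. The material is essentially classical; see \cite{Cox}, \cite{Mos} and \cite[\S2]{Gol1}. We need the form on an enlarged space where it is nondegenerate, so we include the proofs.

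\subsection{The reflection representation}

Put $\alpha_{ss}=1$. For $s\ne t$, put $\alpha_{st}=0$ if $m_{st}=2$, put $\alpha_{st}=-1$ if $m_{st}=\infty$, and otherwise put
\begin{equation}\label{eq:alpha}
\alpha_{st}=-\left(\frac{\cos(\pi/p_s-\pi/p_t)+\cos(2\pi/m_{st})}{2\sin(\pi/p_s)\sin(\pi/p_t)}\right)^{1/2}.
\end{equation}
Then $\alpha_{st}$ is real, and for $s\neq t$ it is nonzero exactly when $s$ and $t$ are adjacent.

\begin{defn}
Let $V$ be the complex vector space with basis $\{e_s,f_s:s\in S\}$. Define a Hermitian form $H$ on $V$, linear in its first argument, by
\[
H(e_s,e_t)=\alpha_{st},\qquad H(e_s,f_t)=\delta_{st},\qquad H(f_s,f_t)=0.
\]
For $T\subseteq S$, let $V_T$ be the span of $\{e_s:s\in T\}$ and let $H_T$ be the restriction of $H$ to $V_T$. With $\zeta_s=e^{2\pi i/p_s}$, set
\[
R_s(v)=v+(\zeta_s-1)H(v,e_s)e_s.
\]
\end{defn}

The form $H$ is nondegenerate of signature $(|S|,|S|)$. The map $R_s$ belongs to its unitary group $U$ and has order $p_s$. It preserves $V_T$ whenever $s\in T$.

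\begin{lemma}
The assignment $s\mapsto R_s$ defines a homomorphism $\rho:G\to U$.
\end{lemma}

\begin{proof}
If $m_{st}=2$, then $R_s$ and $R_t$ commute. Suppose $3\le m=m_{st}<\infty$. Replace $\pi/p_s$ and $\pi/p_t$ by parameters $\theta,\eta\in(0,\pi/2]$, with $\theta=\eta$ if $m$ is odd. The difference of the two sides of the braid relation has the form $\sum c_{uv}H(\cdot,e_u)e_v$, summed over $u,v\in\{s,t\}$, where the $c_{uv}$ are continuous functions of the parameters. On a dense set of parameters the plane $V_{\{s,t\}}$ is nondegenerate, and there the $c_{uv}$ vanish as soon as the relation holds on this plane. So it suffices to work on the plane.

There $a=e^{-i\theta}R_s$ and $b=e^{-i\eta}R_t$ have determinant $1$, and
\[
\operatorname{tr}(ab)=2\cos(\theta-\eta)-4\alpha_{st}^2\sin\theta\sin\eta=2\cos\phi,\qquad \phi=\pi-2\pi/m.
\]
If $m$ is even, then $(ab)^{m/2}$ is scalar, so it equals its conjugate $(ba)^{m/2}$. If $m=2k+1$, then $\operatorname{tr}a=\operatorname{tr}b$, and the Cayley--Hamilton theorem gives $aba-bab=(2\cos\phi-1)(a-b)$ and $\sin\phi\,(ab)^k=\sin(k\phi)\,ab-\sin((k-1)\phi)\,I$. Therefore
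\[
\sin\phi\,\big((ab)^ka-b(ab)^k\big)=\big(\sin((k+1)\phi)-\sin(k\phi)\big)(a-b).
\]
The right side vanishes because $\cos(m\phi/2)=0$.
\end{proof}

\begin{lemma}\label{lem:image}
Suppose $T$ is connected and $H_T$ is not positive definite. Then some element of $G_T$ acts on $V_T$ with infinite order.
\end{lemma}

\begin{proof}
A finitely generated torsion subgroup of $\mathrm{GL}_n(\CC)$ is finite, by Schur's theorem \cite[(36.2)]{CR}. So if the lemma fails, $G_T$ preserves a positive definite Hermitian form $H_0$ on $V_T$. The two eigenspaces of $R_s$ are orthogonal for both $H_0$ and $H_T$. Hence $H_0(\cdot,e_s)=\kappa_sH_T(\cdot,e_s)$ with $\kappa_s>0$. Hermitian symmetry gives $\kappa_s\alpha_{st}=\kappa_t\alpha_{st}$, so all $\kappa_s$ agree by connectedness. Then $H_T$ is positive definite, a contradiction.
\end{proof}

\subsection{Finite subdiagrams}

We write $A_n(q)$, $D_n(q)$, $H_n(q)$ for the usual Coxeter diagrams with all vertices labeled $q$. In $B_n(p,q)$ the first edge is labeled $4$, the first vertex is labeled $p$, and the other vertices are labeled $q$. The diagram $I_2(p,m,q)$ is one edge labeled $m$ with endpoints labeled $p$ and $q$. A connected diagram with at least two vertices defines a finite group exactly when it appears in Table~\ref{tab:finite}; see \cite{Cox} and \cite[Thm.~2.7]{Gol1}.

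\begin{table}[ht]
\centering
\begin{tabular}{l|l}
Diagram & Restriction\\ \hline
any connected spherical diagram & all $p_s=2$\\
$I_2(p,m,q)$ & $p,q<\infty$ and $1/p+1/q+2/m>1$\\
$B_n(p,2)$ & $p<\infty$\\
$B_3(2,3)$, $A_3(3)$, $A_4(3)$ & none
\end{tabular}
\vspace{0.7em}
\caption{Connected diagrams of finite Shephard groups}
\label{tab:finite}
\end{table}

\begin{prop}\label{prop:finite}
If $T$ is connected and spherical and $H_T$ is positive definite, then $G_T$ is finite.
\end{prop}

\begin{proof}
We may assume that $|T|\ge2$ and that some vertex label exceeds $2$. We show that $T$ appears in Table~\ref{tab:finite}. For $I_2(p,m,q)$, the inequality $\alpha_{st}^2<1$ is equivalent to $1/p+1/q+2/m>1$. For larger diagrams we use these values of $\alpha_{st}^2$, obtained from \eqref{eq:alpha}.
\begin{itemize}
\item For $m_{st}=3$ and vertex label $q$, it is $1/(4\sin^2(\pi/q))$. This equals $1/4$ for $q=2$, equals $1/3$ for $q=3$, and is at least $1/2$ for $q\ge4$.
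\item For $m_{st}=4$ and vertex labels $p,q$, it is $(1+\cot(\pi/p)\cot(\pi/q))/2$. This equals $1/2$ if $p$ or $q$ is $2$, and is at least $2/3$ otherwise.
\item For $m_{st}=5$ and vertex label $q\ge3$, it exceeds $2/3$.
\end{itemize}
A path on three vertices is positive definite exactly when the values on its two edges have sum less than $1$. Apart from Coxeter diagrams, this leaves $A_3(3)$, $B_3(p,2)$ and $B_3(2,3)$.

Now let $|T|\ge4$. Every connected three-vertex subdiagram of $T$ is a Coxeter diagram or one of these. Going through the spherical types, we find that $T$ is $B_n(p,2)$ or $A_4(3)$, or contains one of
\[
A_5(3),\qquad B_4(2,3),\qquad D_4(3),\qquad F_4\text{ with vertex labels }2,2,3,3.
\]
The Gram determinants of $A_2(3),A_3(3),A_4(3)$ are $\frac23,\frac13,\frac19$. So those of the four displayed diagrams are
\[
\tfrac19-\tfrac13\cdot\tfrac13,\qquad \tfrac13-\tfrac12\cdot\tfrac23,\qquad 1-3\cdot\tfrac13,\qquad \tfrac34\cdot\tfrac23-\tfrac12 .
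\]
All four are zero, so none of these diagrams occurs in $T$.
\end{proof}

\section{Elements of infinite order}\label{sec:infinite}

We give two criteria for an element of $G$ to have infinite order. The first applies to spherical subdiagrams, and the second to non-spherical ones.

\subsection{A determinant identity for torsion}

In this subsection every $p_s$ is finite. Let $\mathcal D$ be the space of maximal negative definite subspaces of $V$. Each has dimension $n=|S|$.

\begin{prop}\label{prop:det}
Suppose $g\in G$ has finite order and $\rho(g)$ preserves $N\in\mathcal D$. Then $\det(\rho(g)|_N)=1$.
\end{prop}

The hypothesis concerns the order of $g$, not that of $\rho(g)$. The proof uses a standard central extension of $U$, going back to \cite{GW}. Its use with unitary representations of braid groups can be found in \cite{GG}.

\begin{proof}
Fix an orthogonal decomposition $V=V^+\oplus V^-$ into definite subspaces. The elements of $\mathcal D$ are the graphs of the strict contractions $V^-\to V^+$, so $\mathcal D$ is contractible. Let $E$ be the space of pairs $(N,\omega)$, where $N\in\mathcal D$ and $\omega\in\bigwedge^nN$ has norm $1$. This is a principal circle bundle over $\mathcal D$, so its universal cover $\widetilde E$ is a principal $\RR$-bundle over $\mathcal D$. The group $U$ acts on $E$, commuting with the circle action.

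Let $\widetilde U$ consist of all pairs of an element of $U$ and a lift of its action to $\widetilde E$. Lifts commute with the $\RR$-action, so we have a central extension
\[
1\to\ZZ\to\widetilde U\to U\to1.
\]
We make two observations.
\begin{enumerate}
\item An element of $U$ has at most one lift of finite order, because the kernel is central and torsion-free.
\item If $u\in U$ preserves $N\in\mathcal D$, then a lift of $u$ translates the fiber over $N$ by a real number $\tau$ with $e^{i\tau}=\det(u|_N)$. If the lift has finite order, then $\tau=0$.
\end{enumerate}

Since $H(e_s,e_s)>0$, the hyperplane $e_s^\perp$ contains some $N\in\mathcal D$, and $R_s$ fixes $N$ pointwise. Let $\widetilde R_s$ be the lift of $R_s$ that fixes the fiber over $N$. Its $p_s$-th power is a deck transformation with a fixed point, and so is trivial.

The braid relation between $s$ and $t$ can be written as $w^{-1}sw=s'$, where $w=tst\cdots$ has $m_{st}-1$ letters and $s'\in\{s,t\}$. Let $\widetilde w$ be the same word in $\widetilde R_s$ and $\widetilde R_t$. Then $\widetilde w^{-1}\widetilde R_s\widetilde w$ is a lift of $R_{s'}$ of finite order, so it equals $\widetilde R_{s'}$ by (1). Hence $\rho$ lifts to a homomorphism $G\to\widetilde U$. The image of $g$ has finite order, and (2) completes the proof.
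\end{proof}

\begin{prop}\label{prop:coxeter}
Suppose $T$ is minimal among the subsets of $S$ for which $H_T$ is not positive definite. Then the product $c$ of the elements of $T$, in any order, has infinite order in $G$.
\end{prop}

\begin{proof}
Write $c=s_1\cdots s_k$ and $u=\rho(c)$. We first recall the usual computation of the fixed space of $u$. If $uv=v$, then
\[
R_{s_2}\cdots R_{s_k}v-v=R_{s_1}^{-1}v-v.
\]
The left side lies in the span of $e_{s_2},\dots,e_{s_k}$ and the right side in $\CC e_{s_1}$, so both vanish. By induction, $v$ is orthogonal to every $e_{s_j}$. Thus $\ker(u-1)=V_T^\perp$. The image of $u-1$ lies in $V_T$, and since $H$ is nondegenerate, it equals $V_T$ by a dimension count.

Suppose $c$ has finite order. Then $u$ is diagonalizable, so $V=V_T^\perp\oplus V_T$, and $H_T$ is nondegenerate. By minimality $V_T$ contains a positive definite hyperplane, so $H_T$ has signature $(k-1,1)$. The eigenspaces of $u$ are pairwise orthogonal, so $V_T$ contains an eigenvector $v$ with $H(v,v)<0$. Its eigenvalue $\lambda$ is not $1$, because $v\notin V_T^\perp$.

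Choose a maximal negative definite subspace $N'$ of $V_T^\perp$. Then $N=\CC v\oplus N'$ belongs to $\mathcal D$ and is preserved by $u$, and $\det(u|_N)=\lambda\ne1$. This contradicts Proposition~\ref{prop:det}.
\end{proof}

\subsection{Reduced words}

We now allow $p_s=\infty$. For $w\in W$, let $\widehat w\in G$ be the element represented by a reduced word for $w$. Any two reduced words for $w$ differ by braid moves, so $\widehat w$ is well defined. Moreover $\widehat{w}\,\widehat{w'}=\widehat{ww'}$ whenever the lengths satisfy $\ell(ww')=\ell(w)+\ell(w')$.

\begin{lemma}\label{lem:hecke}
The map $w\mapsto\widehat w$ from $W$ to $G$ is injective. In particular, if $G_T$ is finite, then $T$ is spherical.
\end{lemma}

\begin{proof}
Put $\zeta_s=e^{2\pi i/p_s}$ if $p_s$ is finite, and $\zeta_s=-1$ otherwise. These numbers agree on generators that are conjugate in $W$. By \cite[\S7.1]{Hum}, there is an associative $\CC$-algebra with basis $\{X_w:w\in W\}$ and identity $X_1$ in which
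\[
X_sX_w=X_{sw}\ \text{ if }\ell(sw)>\ell(w),\qquad (X_s-1)(X_s-\zeta_s)=0.
\]
Each $X_s$ is a unit, and $X_s^{p_s}=1$ when $p_s$ is finite. So $s\mapsto X_s$ defines a homomorphism from $G$ to the group of units, and it sends $\widehat w$ to $X_w$. For the last statement, apply this to the subdiagram $T$.
\end{proof}

\begin{lemma}\label{lem:additive}
Suppose $x,y\in W$ generate a copy of $\ZZ^2$ and $\ell(x^ay^b)=a\ell(x)+b\ell(y)$ for all $a,b\ge0$. Then $\widehat x$ and $\widehat y$ generate a copy of $\ZZ^2$ in $G$.
\end{lemma}

\begin{proof}
We have $\widehat x\,\widehat y=\widehat{xy}=\widehat y\,\widehat x$. For $a,b\ge0$, the elements $\widehat x^{\,a}\widehat y^{\,b}=\widehat{x^ay^b}$ are pairwise distinct by Lemma~\ref{lem:hecke}. Multiplying a relation $\widehat x^{\,a}\widehat y^{\,b}=1$ by a large power of $\widehat x\,\widehat y$ then shows that $a=b=0$.
\end{proof}

\section{Free abelian subgroups}\label{sec:abelian}

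Here we prove Theorem~\ref{thm:A}. We start with the case specific to Shephard groups.

\begin{prop}\label{prop:spherical}
Suppose every $p_s$ is finite, $T$ is spherical, and $H_T$ is not positive definite. Then there are commuting elements $z,g\in A_T$ whose images in $G$ generate a copy of $\ZZ^2$.
\end{prop}

\begin{proof}
Passing to a subset, we may assume that $T$ is minimal with $H_T$ not positive definite. Then $T$ is connected. Let $c\in A_T$ be the product of the elements of $T$, let $h$ be the Coxeter number of $W_T$, and put $z=c^h$. This element is central in $A_T$ \cite{BS}, and its image in $G$ has infinite order by Proposition~\ref{prop:coxeter}.

We claim that $z$ acts on $V_T$ with finite order. For $s\in T$, the map $\rho(z)$ commutes with $R_s$, so it preserves the image $\CC e_s$ of $R_s-1$. Say $\rho(z)e_s=\lambda_se_s$. Since $\rho(z)$ is unitary, $|\lambda_s|=1$ and $\lambda_s\overline{\lambda_t}\alpha_{st}=\alpha_{st}$. By connectedness, $\rho(z)$ is scalar on $V_T$. Its determinant on $V_T$ is a product of the $\zeta_s$, so the scalar is a root of unity.

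By Lemma~\ref{lem:image}, some $g\in A_T$ acts on $V_T$ with infinite order. Suppose $z^ag^b=1$ in $G$. Restricting to $V_T$ gives $b=0$. Then $z^a=1$ in $G$, so $a=0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:A})]
For an integer $M\ge2$, let $G^{(M)}$ be the quotient of $G$ obtained by replacing every infinite vertex label by $M$. If two commuting elements of $G$ generate $\ZZ^2$ in some $G^{(M)}$, then they generate $\ZZ^2$ in $G$.

\underline{Condition (H1) fails.} Let $T$ be connected and spherical, with $|T|\ge2$ and $G_T$ infinite. If all vertex labels in $T$ are finite, then $H_T$ is not positive definite by Proposition~\ref{prop:finite}, and we apply Proposition~\ref{prop:spherical} to $G^{(2)}$.

Otherwise choose adjacent $s,t\in T$ with $p_s=\infty$. Unless $(m_{st},p_t)=(4,2)$, we have $1/p_t+2/m_{st}<1$. In that case the form on $\{s,t\}$ for $G^{(M)}$ is not positive definite once $M$ is large, and Proposition~\ref{prop:spherical} applies again.

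If $(m_{st},p_t)=(4,2)$, then $s$ commutes with $tst$. In the reflection representation of $G^{(M)}$, these two elements act as reflections of order $M$ along the distinct lines $\CC e_s$ and $\CC R_te_s$. So a relation $s^a(tst)^b=1$ in $G$ forces $M$ to divide $a$ and $b$. This holds for every $M$, so $a=b=0$.

\underline{Condition (H2) fails.} Let $T$ be affine with $|T|\ge3$. Then $W_T$ is the affine Weyl group of a root system of rank at least $2$. The translation by an element $\nu$ of the coroot lattice has length $\sum_{\beta>0}|\langle\beta,\nu\rangle|$, summed over the positive roots \cite{IM}. This is additive on dominant $\nu$. So the translations by two linearly independent dominant lattice vectors satisfy the hypothesis of Lemma~\ref{lem:additive}. Their lifts are Bernstein's commuting elements \cite{Lus}.

\underline{Condition (H3) fails.} We may assume that (H1) holds. If $p_s=\infty$, then each $m_{st}$ is $2$ or $\infty$, since otherwise $G_{\{s,t\}}$ would surject onto $\ZZ$ and violate (H1). Hence there is a homomorphism $\chi_s:G\to\ZZ$ sending $s$ to $1$ and the other generators to $0$.

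Let $T$ and $T'$ be orthogonal with $G_T$ and $G_{T'}$ infinite. By (H1), each of the two sets contains a vertex labeled $\infty$ or has a connected component that is not spherical. In an infinite irreducible Coxeter group, a Coxeter element $x$ satisfies $\ell(x^a)=a\ell(x)$ for all $a\ge0$ \cite{Spe}. If both sets have non-spherical components, we apply Lemma~\ref{lem:additive} to Coxeter elements of these components.

Otherwise we may assume that some $s\in T$ has $p_s=\infty$. The image of $G_{T'}$ in $G$ contains an element $g$ of infinite order. Indeed, we can take either a generator $t$ with $p_t=\infty$, using $\chi_t$, or the lift of a Coxeter element as above, using Lemma~\ref{lem:hecke}. Now $g$ commutes with $s$ and $\chi_s(g)=0$, so $s$ and $g$ generate $\ZZ^2$.
\end{proof}

\section{The hyperbolic metric}\label{sec:metric}

We turn to Theorem~\ref{thm:B}, beginning with the two results on which it rests.

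Suppose $G_T$ is finite. Then $G_{T'}\to G_T$ is injective for all $T'\subseteq T$ \cite[Prop.~2.11]{Gol1}. Let $\Delta_T$ be the fundamental chamber of $W_T$ in the unit sphere. For $x\in\Delta_T$, let $T(x)$ be the set of $s\in T$ whose wall contains $x$. Define the piecewise spherical complex
\[
\widehat\Theta_T=(G_T\times\Delta_T)/\!\sim,\qquad (g,x)\sim(g',x)\ \text{ if }g^{-1}g'\in G_{T(x)}.
\]

\begin{thm}[{\cite[Lem.~6.1 and Cor.~3.9]{Gol1}}]\label{thm:goldman}
If $G_T$ is finite and no component of $T$ is $A_4(3)$, then $\widehat\Theta_T$ is $\CAT(1)$.
\end{thm}

Next fix $\varepsilon>0$. For spherical $T$, let $W_T$ act on $\mathbb H^{|T|}$ as a reflection group fixing a point. Let $C_T$ be a fundamental cone, and let $x_T\in C_T$ be the point at distance $\varepsilon$ from each of its walls. Let $P_T$ be the convex hull of $W_Tx_T$. For $T\subseteq T'$, the convex hull of $W_Tx_{T'}$ is a face of $P_{T'}$ isometric to $P_T$. Using these polytopes as cells makes the Davis complex of $W$ into a piecewise hyperbolic complex $\Sigma_\varepsilon$.

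\begin{thm}[{\cite{Mou}; see \cite[\S12.6]{Dav}}]\label{thm:moussong}
Suppose \emph{(H2)} holds and no two non-spherical subsets of $S$ are orthogonal. Then $\Sigma_\varepsilon$ is $\CAT(-1)$ for all sufficiently small $\varepsilon$.
\end{thm}

\begin{prop}\label{prop:cat}
Suppose every $p_s$ is finite, \emph{(H1)--(H3)} hold, and $\widehat\Theta_T$ is $\CAT(1)$ for every spherical $T$. Then $G$ acts properly and cocompactly on a $\CAT(-1)$ complex.
\end{prop}

\begin{proof}
By (H1) and Lemma~\ref{lem:hecke}, a subset $T$ is spherical if and only if $G_T$ is finite. So (H3) says that no two non-spherical subsets are orthogonal, and we may fix $\varepsilon$ as in Theorem~\ref{thm:moussong}.

Let $K\subseteq\Sigma_\varepsilon$ be the fundamental chamber. It is the union of the convex polytopes $B_T=P_T\cap C_T$ over all spherical $T$. Its vertices are the centers $v_T$ of the cells $P_T$. It is a cone with apex $v_\varnothing$, so it is simply connected.

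Following \cite[Def.~3.3]{Gol1}, form a simple complex of groups over $K$ by placing $G_T$ at each point that lies on exactly the walls indexed by $T$. Every defining relation of $G$ is a relation of some $G_T$ with $T$ spherical. Hence the direct limit of this complex of groups is $G$.

We compute the link of $v_T$. Let $T'\supseteq T$ be spherical. The tangent space of $\mathbb H^{|T'|}$ at $v_T$ is the orthogonal sum of the tangent space of $P_T$ and the fixed space of $W_T$. The tangent cone of $P_{T'}$ at $v_T$ is the product of the first summand with a cone in the second, namely the normal cone of the face $P_T$. The walls of $C_{T'}$ that pass through $v_T$ are those indexed by $T$. They contain the second summand and cut out the cone over $\Delta_T$ in the first.

Let $L_T$ be the normal link of the cell $P_T$ in $\Sigma_\varepsilon$. Taking the union over all $T'$, we obtain the spherical joins
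\[
lk(v_T,K)=\Delta_T*L_T,\qquad lk(v_T,\Sigma_\varepsilon)=\mathbb S^{|T|-1}*L_T.
\]
The second is $\CAT(1)$ because $\Sigma_\varepsilon$ is $\CAT(-1)$. A join is $\CAT(1)$ if and only if both factors are \cite[II.3.15]{BH}, so $L_T$ is $\CAT(1)$.

In $\Delta_T*L_T$, the wall of $s\in T$ is the join of the corresponding facet of $\Delta_T$ with $L_T$. So the link of $v_T$ in the local development is $\widehat\Theta_T*L_T$, which is $\CAT(1)$. By the link condition \cite[II.5.2]{BH}, all local developments have curvature at most $-1$. By \cite[II.12.28]{BH}, the complex of groups is developable and its simply connected development is $\CAT(-1)$. The group $G$ acts on the development with finite stabilizers and with quotient the finite complex $K$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:B})]
If every $p_s$ is finite, then Theorem~\ref{thm:goldman} and Proposition~\ref{prop:cat} give a proper cocompact action on a $\CAT(-1)$ complex, so $G$ is hyperbolic.

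In general we induct on the number of infinite vertex labels, noting that the hypotheses pass to subdiagrams. Suppose $p_s=\infty$. As in Section~\ref{sec:abelian}, condition (H1) forces each $m_{st}$ to be $2$ or $\infty$. The set $T=\{t:m_{st}=2\}$ is orthogonal to $\{s\}$, so $G_T$ is finite by (H3). Let $F$ be its image in $G_{S\setminus\{s\}}$. By its presentation, $G$ is the HNN extension of $G_{S\setminus\{s\}}$ in which the stable letter $s$ centralizes $F$. The base group is hyperbolic by induction, and an HNN extension of a hyperbolic group over a finite subgroup is hyperbolic \cite{BF}.
\end{proof}

\end{document}
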